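\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cU{\mathcal{U}}
\newcommand\cF{\mathcal{F}}
\newcommand\PBP{\mathsf{PBP}}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\Code{Code}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dense sequences and first-order rigidity]{Dense sequences and first-order rigidity of homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Rubin's conjecture, established by Hanson, Koberda, de la Nuez Gonz\'alez, and Rosendal: under V=L, a connected manifold is determined by the first-order theory of its homeomorphism group, and a homeomorphism is determined up to conjugacy by its type. We store a dense sequence of points in one homeomorphism and one discrete set, and recover the manifold from the convergent subsequences. The formulae do not depend on the dimension, and the only topology needed is that of a coordinate ball. We also reprove that both conclusions fail when all projective sets have the Baire property, using explicit open subsets of spheres for the first. The same examples show that one Cohen real destroys first-order rigidity in every dimension greater than one.
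\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the recovery of a manifold $M$ from the first-order theory of the group $\Homeo(M)$. M.~Rubin proposed in~\cite{Rubin89} that such a recovery is always possible under G\"odel's axiom V=L. Kim, Koberda, and de la Nuez Gonz\'alez~\cite{KKN} settled the compact case in ZFC. Hanson, Koberda, de la Nuez Gonz\'alez, and Rosendal~\cite{HKNR} then proved Rubin's conjecture in general, and showed that its conclusion is independent of ZFC. Our purpose is to give an elementary proof of their theorem, starting from the definitions.

All manifolds here are connected, Hausdorff, second countable, of positive dimension, and without boundary; they need not be compact. Groups are regarded as structures in the language of groups, and $\equiv$ denotes elementary equivalence. The \emph{type} $\tp(f)$ of $f\in\Homeo(M)$ is the set of parameter-free formulae that $f$ satisfies in $\Homeo(M)$. We call $f\in\Homeo(M)$ and $g\in\Homeo(N)$ \emph{conjugate} if $\theta f\theta^{-1}=g$ for some homeomorphism $\theta\colon M\to N$.

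The main result is the following.

\begin{thm}[{\cite[Theorems 1.1 and 1.6]{HKNR}}]\label{thm:main}
Assume V=L, and let $M$ and $N$ be manifolds.
\begin{enumerate}
\item $\Homeo(M)\equiv\Homeo(N)$ if and only if $M$ and $N$ are homeomorphic.
\item Elements $f\in\Homeo(M)$ and $g\in\Homeo(N)$ have the same type if and only if they are conjugate.
\end{enumerate}
\end{thm}

Both parts come from a single statement of ZFC. By \emph{second-order arithmetic} we always mean the standard structure $(\N,2^\N,+,\times,\in)$.

\begin{thm}\label{thm:code}
There are an interpretation of second-order arithmetic in $\Homeo(M)$ and a formula $\Code(r,v)$, both parameter-free and independent of $M$, with the following properties.
\begin{enumerate}
\item For every $f\in\Homeo(M)$, there is an $r\subseteq\N$ such that $\Homeo(M)\models\Code(r,f)$.
\item If $\Homeo(M)\models\Code(r,f)$ and $\Homeo(N)\models\Code(r,g)$, then $f$ and $g$ are conjugate.
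\end{enumerate}
\end{thm}

Under V=L, the type of $f$ determines the least code of $f$, and Theorem~\ref{thm:main} follows. In ZFC, one can instead spell out a code with a countable conjunction:

\begin{cor}[{\cite[Theorems 1.8 and 1.9]{HKNR}}]\label{cor:infinitary}
For every $f\in\Homeo(M)$, there is an $L_{\omega_1\omega}$ formula satisfied by exactly those homeomorphisms of manifolds which are conjugate to $f$. In particular, there is an $L_{\omega_1\omega}$ sentence which holds in $\Homeo(N)$ exactly when $N\cong M$.
\end{cor}

For the opposite direction, let $\PBP$ be the assertion that all projective sets of reals have the Baire property.

\begin{thm}[{cf.~\cite[Theorems 1.2 and 1.7]{HKNR}}]\label{thm:pbp}
Assume $\PBP$.
\begin{enumerate}
\item For every $d\geqslant2$, there are non-homeomorphic connected open sets $M,N\subseteq S^d$ with $\Homeo(M)\equiv\Homeo(N)$.
\item Every manifold has two non-conjugate homeomorphisms of the same type.
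\end{enumerate}
\end{thm}

The consistency of the first conclusion is obtained in~\cite{HKNR} from a model of Shelah, or by collapsing cardinals. Less forcing is enough:

\begin{thm}\label{thm:cohen}
The conclusion of Theorem~\ref{thm:pbp}(1) holds after adding one Cohen real to any model of ZFC.
\end{thm}

The proof of Theorem~\ref{thm:main} in~\cite{HKNR} builds on the interpretations of dimension, parametrized balls, and sequences developed for compact manifolds in~\cite{KKN,KN}. It passes to noncompact manifolds using the existence of topologically transitive homeomorphisms, and codes a manifold through a locally flat embedding in Euclidean space. We use none of these results. Two observations take their place. First, a point $x$ and an index $k$ can both be read off from the two marks $g^k(x)$ and $g^{2k}(x)$ on an infinite orbit of $g$. For a suitable $g$, the marks belonging to a dense sequence form a discrete set, and discrete sets are easy to interpret. Second, a manifold is determined by which subsequences of a dense sequence converge, so a code need not describe any charts. The whole proof occupies Sections~\ref{sec:points}--\ref{sec:codes}. Beyond textbook topology, it quotes only G\"odel's definable well-ordering of the reals.

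Several ingredients are borrowed. Choosing a least code is the method of~\cite{HKNR}, and goes back to work of Marek~\cite{Marek} and Ajtai~\cite{Ajtai} on second-order theories of countable structures. Lemma~\ref{lem:support} is due to Rubin~\cite{Rubin96}; we include the proof given by Belk, Elliott, and Matucci~\cite{BEM}. The reconstruction of points originates in~\cite{Rubin89}. Our definition combines the compressibility test for compactness used in~\cite{KKN,HKNR} with the classical description of points by round filters~\cite{deVries}. Points, arithmetic, and iteration are interpreted for compact manifolds in~\cite{KKN}, by other formulae. Storing the terms of a sequence in translates is an idea of~\cite{KN,HKNR}, and~\cite{HKNR} also recovers a homeomorphism from a matching of dense sequences, using regular compact sets. Finally, the category argument for Theorem~\ref{thm:pbp} is that of~\cite{HKNR}, and the symmetry argument for Theorem~\ref{thm:cohen} is modeled on~\cite{Ajtai}. Our examples remove the need for the classification of surfaces, for a Borel reduction of Camerlo and Gao~\cite{CG}, and for a separate passage to higher dimensions.

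\section{Open sets and points in homeomorphism groups}\label{sec:points}

Let $M$ be a manifold of dimension $d$, let $G=\Homeo(M)$, and fix a complete metric $\rho$ inducing the topology of $M$. We write $\supp g$ for the open set of points moved by $g$, and $G[U]$ for the group of elements with support in $U$. Centralizers in $G$ are denoted by $C(\cdot)$, and $[a,b]=aba^{-1}b^{-1}$.

The words \emph{definable} and \emph{interpretable} will always refer to parameter-free formulae that are the same for all $M$. A collection of objects is interpreted by giving a definable set of tuples that represent them, on which representing the same object is a definable relation. We may then quantify over these objects, since the resulting statements translate back into the language of groups.

\subsection{Balls}

A \emph{ball} in $M$ is the image $B$ of the open unit ball under an open embedding $\phi\colon\R^d\to M$; its \emph{center} is $\phi(0)$. Balls are regular open sets with compact closure. They form a basis for the topology, and $G$ permutes them.

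We identify $\R^d$ with $B$ by $y\mapsto\phi\big(y/(1+|y|)\big)$. A map $y\mapsto\lambda y+b$ with $\lambda>0$ preserves directions at infinity, so it extends by the identity to an element of $G[B]$. Among these maps are the \emph{translations} of $B$, with $\lambda=1$ and $b\neq0$, and the \emph{contraction} $y\mapsto y/2$. We will use three facts.

\begin{enumerate}
\item[(B1)] The maps $y\mapsto\lambda y+b$ act transitively on $B$, and can move any compact subset of $B$ into any nonempty open subset of $B$.
\item[(B2)] Let $B_1,B_2,\ldots$ be disjoint balls, either finite in number or with diameters tending to $0$, and let $g_i\in G[B_i]$. Then the map equal to $g_i$ on each $B_i$, and to the identity elsewhere, lies in $G$.
\item[(B3)] $G$ acts transitively on the $n$--element subsets of $M$, for each $n$.
\end{enumerate}

The first is clear. In the second, the map and its inverse are uniform limits of finite products. The third is clear for $\R$ and $S^1$. If $d\geqslant2$, then the complement $U$ of a finite set is connected. The orbits of $G[U]$ in $U$ are open by (B1), so there is only one, and we can move points one at a time.

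\subsection{Regular supports}

For $f\in G$, let $U_f$ be the interior of the closure of $\supp f$. Let $S_f$ be the set of all powers $g^{12}$, where $g\in G$ satisfies the following first-order condition:
\begin{enumerate}
\item[$(*)$] whenever $[f,h]\neq1$, there are $a,b\in C(g)$ such that $[a,[b,h]]$ is a nontrivial element of $C(g)$.
\end{enumerate}

\begin{lem}[Rubin; see~\cite{Rubin96,BEM}]\label{lem:support}
For all $f\in G$, we have $C(S_f)=G[U_f]$.
\end{lem}

\begin{proof}
We first show that $(*)$ holds if $f$ and $g$ have disjoint supports. If $[f,h]\neq1$, there is a ball $V\subseteq\supp f$ with $hV\cap V=\varnothing$. Choose $1\neq b\in G[V]$, a ball $W\subseteq V$ with $bW\cap W=\varnothing$, and $1\neq a\in G[W]$. Then $[b,h]$ agrees with $b$ on $V$. Hence $[a,[b,h]]$ agrees with $a$ on $W$ and is supported in $W\cup bW\subseteq V$. This nontrivial element commutes with $g$, as do $a$ and $b$.

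Next, we show that $(*)$ forces $f$ and $g^{12}$ to have disjoint supports. Otherwise, some ball $V$ is disjoint from each of $fV,gV,g^2V,g^3V,g^4V$. Take $1\neq h\in G[V]$, so that $[f,h]\neq1$, and let $a,b$ be given by $(*)$. The support of $[a,[b,h]]$ is nonempty, is $g$--invariant, and lies in
\[V\cup aV\cup bV\cup abV.\]
For $x$ in this support, two of $x,gx,\ldots,g^4x$ therefore lie in the same set $cV$, where $c\in C(g)$. This contradicts $V\cap g^iV=\varnothing$ for $1\leqslant i\leqslant4$.

Thus the elements of $S_f$ are supported off $U_f$, and so commute with $G[U_f]$. If $h\notin G[U_f]$, then there is a ball $W$ disjoint from both $\supp f$ and $hW$. A translation $g$ of $W$ has $g^{12}\in S_f$, and $h$ does not commute with $g^{12}$.
\end{proof}

Let $\cU=\{U_f\mid f\neq1\}$. This family contains every ball, as one sees from translations. We have $U_h\subseteq U_f$ if and only if $h\in C(S_f)$, and $gU_f=U_{gfg^{-1}}$. So $G$ interprets $\cU$, together with inclusion, the action of $G$, and the relation $g\in G[U]$. Disjointness is definable too, as the absence of a common subset in $\cU$.

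\subsection{Points}

For $U,V\in\cU$, write $U\prec V$ if every $W\in\cU$ with $W\subseteq V$ contains $gU$ for some $g\in G[V]$. This relation is definable, and
\begin{equation}\label{eq:prec}
U\prec V\quad\Longrightarrow\quad\overline U\text{ is a compact subset of }V,
\end{equation}
as we see by taking $W$ to be a ball with closure in $V$. When $V$ is a ball, the converse holds by (B1).

\begin{prop}\label{prop:points}
The group $G$ interprets the points of $M$, together with the action of $G$ and the relation $p\in V$ for $V\in\cU$.
\end{prop}

\begin{proof}
To $f\in G$ and $U\in\cU$, associate the family $\cF=\{hU\mid h\in C(f)\}$. Consider the following definable conditions on $(f,U)$:
\begin{enumerate}
\item for all $A,A'\in\cF$, there is an $A''\in\cF$ with $A''\prec A$ and $A''\prec A'$;
\item whenever $V\prec W$, some member of $\cF$ is disjoint from $V$ or contained in $W$.
\end{enumerate}
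Suppose they hold. By (1), \eqref{eq:prec}, and compactness, the set $K=\bigcap\cF$ is nonempty, and every open set containing $K$ contains a member of $\cF$. If $K$ contained distinct points $p$ and $q$, then balls $V\prec W$ with $p\in V$ and $q\notin W$ would violate (2). So $\cF$ is a neighborhood basis at a single point $p$, which we represent by $(f,U)$.

Every $p\in M$ is represented. Indeed, let $f$ be the contraction of a ball $B$ centered at $p$, and let $U=\{|y|<1\}\subseteq B$. An element of $C(f)$ preserves $U_f=B$, and hence fixes the unique fixed point $p$ of $f$ in $B$. Thus $\cF$ consists of balls containing $p$, and it includes the balls $f^nU$, which shrink to $p$. Conditions (1) and (2) follow.

Finally, $p\in V$ if and only if $V$ contains a member of $\cF$. Two points are equal when they lie in the same members of $\cU$, and $gp\in V$ if and only if $p\in g^{-1}V$.
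\end{proof}

Since $\cU$ is a basis, we can now express that a definable set of points is closed, dense, or discrete. Here \emph{discrete} means that every point of the set is isolated in it; a discrete set need not be closed.

\section{Arithmetic and dense sequences}\label{sec:sequences}

\subsection{Discrete sets and second-order arithmetic}

\begin{lem}\label{lem:discrete}
The group $G$ interprets the discrete subsets of $M$, together with membership. Finiteness of a discrete set is definable.
\end{lem}

\begin{proof}
A discrete set $D$ is countable, so its points are the centers of disjoint balls as in (B2). Let $f$ act as the contraction on each of these balls and let $h$ act as a translation on each, both being the identity elsewhere. Then $D=\supp h\setminus\supp f$. We may therefore represent discrete sets by the pairs $(f,h)$ for which $\supp h\setminus\supp f$ is discrete.

A discrete set $D$ is finite if and only if it is closed and every $U\in\cU$ contains $gD$ for some $g\in G$. Necessity follows from (B3). Sufficiency holds because a closed discrete subset of $M$ lying in a ball is finite.
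\end{proof}

\begin{prop}\label{prop:arithmetic}
The group $G$ interprets second-order arithmetic. Moreover, the following relation on $(g,x,n,y)\in G\times M\times\N\times M$ is definable:
\[\text{the $g$--orbit of $x$ is infinite and }y=g^n(x).\]
\end{prop}

\begin{proof}
By (B3), we can interpret $\N$ as the finite subsets of $M$ modulo the action of $G$. Disjoint union defines addition, and hence the order.

The $g$--orbit of $x$ is infinite if and only if no finite set containing $x$ is $g$--invariant. For such $x$, consider the finite sets $F$ with
\[x\in F\quad\text{and}\quad g(F\setminus\{y\})\subseteq F.\]
If $y$ is not in the forward orbit of $x$, there are none. If $y=g^n(x)$, the smallest one is $\{x,gx,\ldots,g^nx\}$. So $y=g^n(x)$ if and only if the least size of such an $F$ is $n+1$.

A triple $(g,x,D)$, where $x$ has infinite $g$--orbit and $D$ is discrete, represents the set $\{n\in\N\mid g^n(x)\in D\}$. Every subset of $\N$ arises in this way, because the orbits of a translation of a ball are discrete.

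Multiplication is now definable in the classical way (cf.~\cite{Robinson}). Namely, $k$ divides $l$ when $l$ lies in every set that contains $0$ and is closed under adding $k$; the number $k^2+k$ is the least common multiple of $k$ and $k+1$; and $2kl=(k+l)^2-k^2-l^2$.
\end{proof}

\subsection{Dense sequences}

For $g\in G$ and a discrete set $D$, let $R(g,D)$ be the set of pairs $(k,x)\in\N\times M$ such that $k\geqslant1$, the $g$--orbit of $x$ is infinite, and
\[g^k(x)\in D\quad\text{and}\quad g^{2k}(x)\in D.\]
Call $(g,D)$ \emph{admissible} if $R(g,D)$ is the graph of a function from a subset of $\N$ to $M$ with dense image. The domain of this function is then infinite. Listing the values in the order of the domain gives a dense sequence $(x_n)_{n\in\N}$, which we also call \emph{admissible}. By Proposition~\ref{prop:arithmetic}, admissibility is definable, and $x_n$ is a definable function of $(g,D,n)$. Thus we may quantify over admissible sequences.

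\begin{prop}\label{prop:dense}
Every manifold has an admissible sequence.
\end{prop}

\begin{proof}
Let $V_1,V_2,\ldots$ be a basis of nonempty open sets. At stage $n$, if $V_n$ misses all the balls chosen so far, choose a ball of diameter less than $1/n$ inside $V_n$. This produces disjoint balls with dense union. Let $Z$ be the complement of their union. By (B2), some $g\in G$ acts as a translation on each of the balls. The closed set $Z$ contains the boundary of each ball, so every $x\notin Z$ has an infinite orbit, and $\rho(g^k(x),Z)\to0$ as $k\to\infty$.

Since orbits are countable, we can choose points $q_n\in V_n\setminus Z$ lying on distinct orbits. Choose integers $0<k_1<k_2<\cdots$ such that $\rho(g^k(q_n),Z)<1/n$ for all $k\geqslant k_n$, and put
\[D=\big\{g^{k_n}(q_n),\ g^{2k_n}(q_n)\ \big|\ n\geqslant1\big\}.\]
This set is disjoint from $Z$ and accumulates only on $Z$, so it is discrete.

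Clearly $(k_n,q_n)\in R(g,D)$ for all $n$. Conversely, let $(k,x)\in R(g,D)$. Then $g^k(x)$ and $g^{2k}(x)$ are two points of $D$ on one infinite orbit, so they are $g^{k_n}(q_n)$ and $g^{2k_n}(q_n)$, in that order, for some $n$. Hence $k=k_n$ and $x=q_n$. Thus $R(g,D)$ is the graph of $k_n\mapsto q_n$, whose image is dense.
\end{proof}

\section{Codes, constructibility, and rigidity}\label{sec:codes}

\subsection{Codes for homeomorphisms}

Let $(x_n)$ be a dense sequence in $M$. For an infinite set $X\subseteq\N$, write $x_X$ for the limit of $(x_n)_{n\in X}$, if it exists. Since $M$ has no isolated points, every point of $M$ is of the form $x_X$.

Identify $\N^3$ with $\N$ by a recursive bijection. For $r\subseteq\N^3$ and infinite $X,Y\subseteq\N$, write $X\to_rY$ if
\[\forall k\ \exists m\ \forall i\in X\ \forall j\in Y\ \big(i,j\geqslant m\ \Rightarrow\ (i,j,k)\in r\big).\]
This relation makes no reference to a manifold.

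\begin{defn}\label{def:code}
A set $r\subseteq\N^3$ is a \emph{code} for $f\in\Homeo(M)$ if there is an admissible sequence $(x_n)$ in $M$ such that, for all infinite $X,Y\subseteq\N$,
\[X\to_rY\quad\Longleftrightarrow\quad x_X\text{ and }x_Y\text{ exist and }f(x_X)=x_Y.\]
\end{defn}

Convergence can be expressed using the basis $\cU$. So by Sections~\ref{sec:points} and~\ref{sec:sequences}, Definition~\ref{def:code} is given by a formula $\Code(r,f)$ which does not depend on $M$.

\begin{proof}[Proof of Theorem~\ref{thm:code}]
(1) Take an admissible sequence $(x_n)$, and let
\[r=\big\{(i,j,k)\ \big|\ \rho(f(x_i),x_j)<2^{-k}\big\}.\]
Then $X\to_rY$ says that $\rho(f(x_i),x_j)\to0$ as $i\in X$ and $j\in Y$ tend to infinity. As $\rho$ is complete, this happens exactly when $(f(x_i))_{i\in X}$ and $(x_j)_{j\in Y}$ converge to the same point. Since $f$ is a homeomorphism, $r$ is a code for $f$.

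(2) Let $r$ be a code for both $f$ and $g$, as witnessed by sequences $(x_n)$ in $M$ and $(y_n)$ in $N$. The limit $x_X$ exists if and only if $X\to_rY$ for some $Y$, and the same is true of $y_X$. So $x_X$ exists if and only if $y_X$ does. Moreover, two limits $x_X$ and $x_Y$ are equal if and only if $x_{X\cup Y}$ exists, and likewise in $N$. Hence
\[\theta(x_X)=y_X\]
is a well-defined bijection from $M$ to $N$. It satisfies $\theta f=g\theta$, since $f(x_X)=x_Y$ and $g(y_X)=y_Y$ are both equivalent to $X\to_rY$.

To see that $\theta$ is continuous, fix a metric on $N$ and suppose $p_k\to p$ in $M$. By the definition of $\theta$, we can choose $n_1<n_2<\cdots$ such that $x_{n_k}$ is within $1/k$ of $p_k$ and $y_{n_k}$ is within $1/k$ of $\theta(p_k)$. For $X=\{n_1,n_2,\ldots\}$ we have $x_X=p$. Therefore $y_X=\theta(p)$, and so $\theta(p_k)\to\theta(p)$. By symmetry, $\theta^{-1}$ is continuous as well.
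\end{proof}

\subsection{Rigidity under V=L}

We use the following theorem of G\"odel (see~\cite[Theorem 25.26]{Jech}): if V=L, then $2^\N$ has a well-ordering $<_L$ which is definable without parameters in second-order arithmetic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjugation by a homeomorphism $M\to N$ is an isomorphism of groups, which gives both ``if'' directions.

For each $n\in\N$, there is a formula $\chi_n(v)$ in the language of groups saying that $n$ belongs to the $<_L$--least code for $v$. This least code exists by Theorem~\ref{thm:code}(1). If $\tp(f)=\tp(g)$, then $f$ and $g$ satisfy the same formulae $\chi_n$, and so have the same least code. By Theorem~\ref{thm:code}(2), they are conjugate. Finally, if $\Homeo(M)\equiv\Homeo(N)$, then the two identity maps have the same type. They are therefore conjugate, so $M\cong N$.
\end{proof}

\subsection{Infinitary formulae}

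\begin{proof}[Proof of Corollary~\ref{cor:infinitary}]
Fix a code $s\subseteq\N$ for $f$, and consider the formula
\[\exists r\ \Big(\Code(r,v)\wedge\bigwedge_{n\in s}n\in r\wedge\bigwedge_{n\notin s}n\notin r\Big).\]
It holds of $f$, and hence of all conjugates of $f$. By Theorem~\ref{thm:code}(2), it holds of nothing else. For the sentence, take $f$ to be the identity and substitute $1$ for $v$.
\end{proof}

\section{The Baire property and the failure of rigidity}\label{sec:baire}

Suppose a group acts topologically transitively on a Cantor space. The topological zero-one law~\cite[Theorem 8.46]{Kechris} says that every invariant set with the Baire property is meager or comeager. Intersecting countably many comeager sets, we obtain:

\begin{lem}\label{lem:zero-one}
Assume $\PBP$. Given countably many projective sets invariant under such an action, there are uncountably many points which all belong to exactly the same ones.
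\end{lem}

\subsection{Open subsets of spheres}

Fix $d\geqslant2$. For each $n\geqslant1$, let $T_n\subseteq(2^{-n},2^{1-n})$ be the union of a closed copy of the ordinal $\omega^n+1$ with greatest point $t_n$ and a Cantor set with least point $t_n$. We make one explicit choice of these sets, to be used in every model of set theory. For a binary sequence $\alpha=(\alpha_n)_{n\geqslant1}$, put
\[K_\alpha=\{(0,0),(0,1)\}\cup\bigcup_{n\geqslant1}T_n\times\{\alpha_n\}\subseteq\R^2\subseteq\R^d\subseteq S^d,\]
and let $M_\alpha=S^d\setminus K_\alpha$. The set $K_\alpha$ is compact and totally disconnected, and it depends continuously on $\alpha$ in the Hausdorff metric. Being a nowhere dense subset of two parallel lines, it disconnects neither $S^d$ nor any round ball. In particular, $M_\alpha$ is a manifold.

\begin{lem}\label{lem:examples}
Let $\alpha$ and $\beta$ be binary sequences.
\begin{enumerate}
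\item Every homeomorphism $h\colon M_\alpha\to M_\beta$ extends uniquely to a homeomorphism of $S^d$.
\item If $\alpha$ and $\beta$ differ in finitely many places, then $M_\alpha\cong M_\beta$.
\item If $M_\alpha\cong M_\beta$, then $\beta$ is eventually constant on each of the sets $\{n\mid\alpha_n=0\}$ and $\{n\mid\alpha_n=1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $B$ run over the round balls centered at $p\in K_\alpha$. The closures of the sets $h(B\setminus K_\alpha)$ are nested continua, so their intersection is a continuum. It lies in $K_\beta$ because $h^{-1}$ is continuous on $M_\beta$, and it is therefore a single point. Thus $h$ extends continuously to $S^d$, and so does $h^{-1}$. By density, the extensions are unique and mutually inverse.

(2) Choose a compactly supported continuous function $\varphi\colon\R\to\R$ which vanishes at $0$ and equals $\beta_n-\alpha_n$ on each $T_n$. The shear that adds $\varphi(u_1)$ to the second coordinate of $u\in\R^d$ carries $K_\alpha$ to $K_\beta$.

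(3) Say that a point of $K_\alpha$ has rank $j$ if it is isolated in the $j$th Cantor--Bendixson derivative. In the perfect kernel of $K_\alpha$, the point $(t_n,\alpha_n)$ is a limit of points of rank $j$ exactly when $j<n$. Any other point of the kernel is a limit of points of every finite rank, or of none. So the extension given by (1) sends $(t_n,\alpha_n)$ to $(t_n,\beta_n)$ for all $n$. If $\{n\mid\alpha_n=i\}$ is infinite, then $(t_n,\alpha_n)$ converges along this set, and hence so does $(t_n,\beta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbp}(1)]
By Lemma~\ref{lem:examples}(1), we may identify $\Homeo(M_\alpha)$ with the stabilizer of $K_\alpha$ in the Polish group $\Homeo(S^d)$. The relation $hK_\alpha=K_\alpha$ is closed in $(\alpha,h)$. By induction on formulae, the set
\[\{\alpha\mid\Homeo(M_\alpha)\models\psi\}\]
is therefore projective for each sentence $\psi$. By Lemma~\ref{lem:examples}(2), it is invariant under the group that flips finitely many coordinates, and this group is topologically transitive. Lemma~\ref{lem:zero-one} gives uncountably many $\alpha$ for which the groups $\Homeo(M_\alpha)$ have the same theory. By Lemma~\ref{lem:examples}(3), each homeomorphism type accounts for only countably many of them.
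\end{proof}

\subsection{Non-conjugate homeomorphisms of the same type}

The next argument is a radial version of the one in~\cite{HKNR}.

\begin{proof}[Proof of Theorem~\ref{thm:pbp}(2)]
Fix a ball $B\subseteq M$, identified with $\R^d$ as before. For $\alpha\in\{-1,1\}^\Z$, let $f_\alpha\in G[B]$ fix the origin and satisfy
\[f_\alpha(e^su)=e^{s+\alpha_{\lfloor s\rfloor}\sin^2(\pi s)/4}\,u\qquad(s\in\R,\ |u|=1).\]
Its fixed points in $B$ are the origin and the spheres $\Sigma_n=\{|y|=e^n\}$. Between $\Sigma_n$ and $\Sigma_{n+1}$, it moves points outward if $\alpha_n=1$ and inward if $\alpha_n=-1$. Conjugation by $y\mapsto ey$ shifts $\alpha$.

Conversely, suppose $hf_\alpha h^{-1}=f_\beta$. Then $h$ preserves $B=U_{f_\alpha}=U_{f_\beta}$ and the fixed set in $B$. It fixes the origin, the only point of $B$ at which components of that set accumulate. If $d\geqslant2$, then $h$ permutes the spheres and preserves their nesting; if $d=1$, then $h$ is monotone on $B$. In either case, given a unit vector $u$, there is a $k$ such that $h(e^nu)\in\Sigma_{n+k}$ for all $n$. Comparing the limits of the forward orbits of $e^{n+1/2}u$ and of its image gives $\beta_{n+k}=\alpha_n$. So $f_\alpha$ and $f_\beta$ are conjugate exactly when $\beta$ is a shift of $\alpha$.

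The group $G$ is Polish in the compact-open topology, and $\alpha\mapsto f_\alpha$ is continuous. Thus $\{\alpha\mid G\models\psi(f_\alpha)\}$ is projective and shift-invariant for each formula $\psi(v)$. By Lemma~\ref{lem:zero-one}, uncountably many $f_\alpha$ have the same type, and they cannot all be conjugate.
\end{proof}

\section{Failure of rigidity in a Cohen extension}

\begin{proof}[Proof of Theorem~\ref{thm:cohen}]
Adding one Cohen real is equivalent to adding a pair $(\alpha,\beta)$ of binary sequences by finite conditions. Fix $d\geqslant2$ and a sentence $\psi$. Flipping finitely many coordinates of the pair is an automorphism of the forcing. By Lemma~\ref{lem:examples}(2), applied in the extension, it does not affect the truth of $\Homeo(M_\alpha)\models\psi$. Any two conditions can be made compatible by such a flip, so the trivial condition decides this statement. The automorphism exchanging $\alpha$ and $\beta$ shows that it decides $\Homeo(M_\beta)\models\psi$ in the same way. Hence $\Homeo(M_\alpha)\equiv\Homeo(M_\beta)$.

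By genericity, $\beta$ takes both values infinitely often on $\{n\mid\alpha_n=0\}$. Lemma~\ref{lem:examples}(3) now shows that $M_\alpha$ and $M_\beta$ are not homeomorphic.
\end{proof}

\end{document}
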